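\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\B}{\mathbb{B}}

\title{On the smooth fit principle for degenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a diffusion in $\R^d$ with smooth, possibly degenerate, coefficients, and $V$ the value function of an optimal stopping problem for $X$ with a smooth payoff. We characterise the smooth fit principle in terms of the Lie brackets of the vector fields driving $X$, assuming nothing about the stopping set. We first show that $V$ is differentiable along the driving fields and their first brackets, and that no other direction has this property for all payoffs if the noise has rank at least three. In the hypoelliptic setting we find an exact pointwise criterion, valid in every rank. When the brackets of each length have constant rank, it follows that $V\in C^1$ for all smooth payoffs and all large discount rates if and only if the drift lies in the span of the fields and their first brackets, and either this span is $\R^d$, or the noise has rank two and the brackets of length at most four span $\R^d$. In particular, H\"ormander's condition does not imply smooth fit.
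\end{abstract}

\section{Introduction}\label{intro}
Given a Markov process $X$ in $\R^d$, a payoff $g$ and a discount rate $q$, consider the value function $V(x)=\sup_\tau\E_x[e^{-q\tau}g(X_\tau)]$. The \emph{smooth fit principle} asserts that $V$ leaves $g$ tangentially: $V$ is differentiable, with $\nabla V=\nabla g$, at the points of the stopping set $\{V=g\}$. This is the extra boundary condition from which the stopping set is usually determined (see Peskir and Shiryaev \cite{PS}).

Jacka and Norgilas \cite{JN} proved that the compensator of the Snell envelope is absolutely continuous with respect to the decreasing part of the gains process. They deduced that $V$ belongs to the domain of the extended generator whenever $g$ does, and from this they obtained smooth fit for one-dimensional diffusions (see also Peskir \cite{Pe}). For elliptic diffusions a bound on the generator gives $V\in C^1$ in every dimension (Bensoussan and Lions \cite{BL}). If the noise is degenerate, such a bound no longer controls the gradient, and we are left with the following problem.

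\begin{question}
For which diffusions does the value function fit smoothly to every smooth payoff?
\end{question}

Three kinds of partial answer are available. Krylov \cite[Section 4.7]{Kr} proved smooth pasting in the directions in which the noise acts. De Angelis and Peskir \cite{DP} proved full $C^1$ regularity provided that the boundary points are probabilistically regular for the stopping set. That hypothesis concerns the unknown, and has to be checked problem by problem. Finally, there is a regularity theory for hypoelliptic obstacle problems; see Danielli, Garofalo and Salsa \cite{DGS} for Carnot groups and Frentz et al.\ \cite{FNPP} for Kolmogorov operators. It bounds two derivatives in the intrinsic sense, which gives Lipschitz continuity along a first bracket and only H\"older continuity along a longer one. Related work treats the regular part of the free boundary (Danielli, Garofalo and Petrosyan \cite{DGP}, Nystr\"om \cite{Ny}) and a class of problems in Hilbert space (Bolli and Ferrari \cite{BF}). We know of no earlier necessary and sufficient condition on a degenerate diffusion.

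Write the diffusion in Stratonovich form,
\begin{equation}\label{sde}
dX_t=F_0(X_t)\,dt+\sum_{i=1}^mF_i(X_t)\circ dB^i_t,
\end{equation}
and let $\D_k(x)$ be the span at $x$ of the Lie brackets of $F_1,\dots,F_m$ of length at most $k$. Suppose for the moment that the dimensions of these spaces do not depend on $x$. Our answer is then the following (see Theorem \ref{global}):
\begin{quote}
\emph{$V\in C^1$ for all smooth payoffs and all large discount rates if and only if $F_0\in\D_2$ everywhere and either $\D_2=\R^d$, or $\dim\D_1=2$ and $\D_4=\R^d$.}
\end{quote}
The dependence on the rank of the noise may be unexpected. It says, for instance, that adjoining an independent Brownian coordinate can destroy smooth fit. Its origin is that Brownian motion returns close to its starting point in the plane, but not in three dimensions.

The first part of Section \ref{main} concerns arbitrary smooth diffusions. Theorem \ref{brackets} extends Krylov's result from $\D_1$ to $\D_2$, on a finite or infinite horizon. Theorem \ref{kink} produces a smooth payoff for which $V$ has a corner at $x$ whenever $X$ initially avoids a ball with $x$ on its boundary. Together they settle the question at every point where the noise has rank at least three. In the second part, Theorem \ref{hypo} gives an exact pointwise criterion in the hypoelliptic setting, in any rank and at singular points too. In these cases smooth fit holds precisely when $x$ is regular for every such ball. This may be compared with the half-line criterion of Alili and Kyprianou \cite{AK} for the American put in a L\'evy model.

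The proof of Theorem \ref{hypo} estimates the expected growth of the compensator on small boxes, and combines a Wiener-type series with successive harmonic approximations. Expansions of this kind are familiar at singular points of the classical obstacle problem (Figalli and Serra \cite{FS}). The closest analogue of Theorem \ref{brackets} that we know is the continuity of the temperature in the Stefan problem (Caffarelli and Friedman \cite{CF}), which also concerns a derivative of weight two.

Section \ref{app} contains the global criterion and some examples. The proofs of the lemmas are in the appendix.

\section{Preliminaries}\label{prelim}
\subsection{General framework}
Let $B$ be an $m$-dimensional Brownian motion on Wiener space. Stopping times refer to its augmented filtration $(\cF_t)$. The vector fields $F_0,\dots,F_m$ belong to $C_b^\infty(\R^d;\R^d)$, the solution of \eqref{sde} started at $x$ is $X^x$, and the generator is $\cL=F_0+\frac12\sum_{i\ge1}F_i^2$. The drift $F_0$ plays no part in the definition of $\D_k$. We call $\dim\D_1(x)$ the \emph{rank} at $x$. Positive constants $c$ and $C$ may change from line to line.

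By the moment bounds for stochastic flows (Kunita \cite{Ku}) we can fix $q_0>0$ such that
\begin{equation}\label{flow}
\sup_x\E\Big[\sup_{t\ge0}e^{-q_0t}\big(1+|\nabla X^x_t|^2+|\nabla^2X^x_t|\big)^2\Big]<\infty.
\end{equation}

\begin{assumption}\label{data}
$g\in C_b^2(\R^d)$, and either $T<\infty$ and $q\ge0$, or $T=\infty$ and $q\ge q_0$.
\end{assumption}

For a stopping time $\tau$, with the reward on $\{\tau=\infty\}$ equal to zero, put
\[
v_\tau(x)=\E[e^{-q\tau}g(X^x_\tau)],\qquad V(x)=V_T(x)=\sup_{\tau\le T}v_\tau(x).
\]
Differentiating under the expectation gives
\begin{equation}\label{grad}
\nabla v_\tau(x)=\E\big[e^{-q\tau}(\nabla X_\tau^x)^\top\nabla g(X^x_\tau)\big],\qquad \sup_{\tau\le T}\|v_\tau\|_{C^2}<\infty.
\end{equation}
If $T=\infty$, then \eqref{flow} and the Cauchy--Schwarz inequality give, more precisely,
\begin{equation}\label{small}
\|v_\tau\|_{C^2}\le C\|g\|_{C^2}\,\E[e^{-q\tau}]^{1/2},
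\end{equation}
with $C$ independent of $q\ge q_0$. It\^o's formula gives $|V_T-V_{T-t}|\le Ct$.

By \eqref{grad}, $V$ is Lipschitz and semiconvex. For a sufficiently large fixed $C$, its subdifferential $\partial V(x)$ is the non-empty set of those $p$ for which
\begin{equation}\label{sub}
V(y)\ge V(x)+p\cdot(y-x)-C|y-x|^2\quad\text{for all }y.
\end{equation}
It contains $\nabla v_\tau(x)$ whenever $\tau$ is optimal at $x$, and so contains $\nabla g(x)$ whenever $V(x)=g(x)$. As for convex functions, $\partial V$ has closed graph, and the one-sided derivative of $V$ in the direction $e$ is $\max_{p\in\partial V(x)}p\cdot e$. In particular, if $V$ is differentiable throughout an open set, it is $C^1$ there.

We use the following description of the Snell envelope (El Karoui \cite{EK} and, for the last assertion, Jacka and Norgilas \cite[Section 3]{JN}).

\begin{theorem}[Doob--Meyer decomposition]
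Under Assumption \ref{data}, the process $e^{-qt}V_{T-t}(X_t)$ equals $M_t-A_t$, where $M$ is a uniformly integrable martingale and $A$ is continuous and non-decreasing, with $A_0=0$. Both
\[
\tau_*=\inf\{t\ge0:V_{T-t}(X_t)=g(X_t)\}\quad\text{and}\quad\bar\tau=T\wedge\inf\{t:A_t>0\}
\]
are optimal, and $\tau_*\le\bar\tau$. If $T=\infty$, then $A_t=\int_0^te^{-qu}\mu(X_u)\,du$ for a Borel function $\mu\ge0$.
\end{theorem}

By the zero-one law, every starting point falls under one of the two cases of the next lemma. Part (a) is a variant of the argument of \cite{DP}.

\begin{lemma}\label{dich}
Suppose Assumption \ref{data} holds and $X_0=x$.
\begin{itemize}
\item[(a)] If $\bar\tau=0$ a.s., then $V(x)=g(x)$ and $V$ is differentiable at $x$.
\item[(b)] If $\bar\tau>0$ a.s., there are $p_0\in\partial V(x)$ and $\cF_t$-measurable vectors $Z_t$ such that, as $t\downarrow0$, $Z_t\to p_0$ in probability and $\P(Z_t\in\partial V_{T-t}(X_t))\to1$.
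\end{itemize}
\end{lemma}

We also need the second order stochastic Taylor expansion. Evaluate all fields at $x$, and write $\mathsf Fb=\sum_{i\ge1}b^iF_i$ and $F_iF_j=(F_i\cdot\nabla)F_j$. Let $\mathsf a^{ij}_t=\frac12\int_0^t(B^idB^j-B^jdB^i)$ be the L\'evy areas. Then
\begin{equation}\label{taylor}
X^x_t=x+\mathsf FB_t+tF_0+\tfrac12\sum_{i,j\ge1}B^i_tB^j_t\,F_iF_j+\sum_{1\le i<j}\mathsf a_t^{ij}[F_i,F_j]+\mathsf r_t,
\end{equation}
where $\E\sup_{u\le t}|\mathsf r_u|^2\le Ct^3$ for $t\le1$.

\begin{definition}
\emph{Smooth fit holds at $x$} if, for $T=\infty$, every $q\ge q_0$ and every $g\in C_b^\infty$ with $V(x)=g(x)$, the function $V$ is differentiable at $x$. An open Euclidean ball $\B$ is \emph{avoided at $x$} if $x\in\partial\B$ and $T_\B=\inf\{t>0:X_t^x\in\B\}$ is a.s.\ positive.
\end{definition}

\begin{remark}
For $T=\infty$, a running reward $f\in C_b^\infty$ can be included by subtracting its $q$-potential from $g$. This potential is in $C_b^2$, and it is smooth where $\cL$ is hypoelliptic. Our positive results use no more than this about $g$.
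\end{remark}

\subsection{Hypoelliptic setting}\label{prelimhypo}
\begin{assumption}\label{horm}
At the point $x$ we have $\D_k(x)=\R^d$ for some $k$. Near $x$, the drift $F_0$ is a linear combination, with smooth coefficients, of the fields $F_i$ and $[F_i,F_j]$, $i,j\ge1$.
\end{assumption}

The \emph{weights} at $x$ are $w_j=\min\{k:\dim\D_k(x)\ge j\}$, $j=1,\dots,d$. Thus $w_1=1$, and $s=w_d$ is the \emph{step}. The quantity that governs smooth fit is
\begin{equation}\label{nu}
\nu(x)=\sum_{j\in I}w_j,\qquad I=\{j:2w_j<s\}.
\end{equation}

We work in privileged coordinates $y$ centred at $x$ (Bella\"iche \cite{Be}), with the notation
\[
\delta_ry=(r^{w_j}y_j)_j,\qquad\|y\|=\max_j|y_j|^{1/w_j},\qquad\Omega_r=\{\|y\|<r\},\qquad|\alpha|_w=\sum_j\alpha_jw_j.
\]
The exit time of $X$ from $\Omega_r$ is $\sigma(r)$. The following standard facts hold for all small $r$, with constants independent of $r$.

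\paragraph{(H1) Scaling \cite{Be}.} The process $X^{(r)}_t=\delta_r^{-1}X_{r^2t}$ solves \eqref{sde} with fields $F_i^r=\hat F_i+O(r)$, the error being measured in $C^k(\Omega_2)$ for any $k$. The $j$th component of $\hat F_i$ is a $\delta_r$-homogeneous polynomial, of degree $w_j-1$ if $i\ge1$ and of degree $w_j-2$ if $i=0$ (a negative degree means zero). The fields $\hat F_1,\dots,\hat F_m$ are bracket generating everywhere. The coordinates of weight one of the limiting diffusion form a non-degenerate Brownian motion. Consequently, the exit time of $X^{(r)}$ from $\Omega_1$ has a uniform exponential tail.

\paragraph{(H2) Interior estimates.} Let $\beta\in\{0,q\}$. For bounded Borel $\Phi$, the function $h(y)=\E_y[e^{-\beta\sigma(r)}\Phi(X_{\sigma(r)})]$ is a smooth solution of $(\cL-\beta)h=0$ in $\Omega_r$. Every solution in $\Omega_r$ satisfies
\[
\sup_{\Omega_{r/2}}|\partial^\alpha h|\le C_\alpha r^{-|\alpha|_w}\sup_{\Omega_r}|h|.
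\]
This is H\"ormander's theorem \cite{Ho} for the fields $F_i^r$. For the uniformity of the subelliptic estimates in $r$, see \cite[Appendix B]{CHT}.

\paragraph{(H3) Harnack inequality.} There is $\vartheta\in(0,\frac12)$ such that every non-negative solution of $(\cL-\beta)h=0$ in $\Omega_r$ satisfies $\sup_{\Omega_{\vartheta r}}h\le C\inf_{\Omega_{\vartheta r}}h$. Indeed, Assumption \ref{horm} lets us write $\cL h=\sum F_i(c_{ij}F_jh)+\sum c_iF_ih$ with $i,j\ge1$, where $(c_{ij})$ has symmetric part $\frac12\mathrm{Id}$. The Harnack inequality of Capogna, Danielli and Garofalo \cite{CDG} therefore applies on Carnot--Carath\'eodory balls, and these are comparable with the boxes $\Omega_r$ by \cite{Be}.

\section{Main results}\label{main}
\subsection{General framework}
In this subsection the coefficients may degenerate in any way.

\begin{theorem}\label{brackets}
Suppose Assumption \ref{data} holds. For every $x\in\R^d$ and $e\in\D_2(x)$, the two-sided derivative $\partial_eV(x)$ exists, and it equals $\partial_eg(x)$ if $V(x)=g(x)$. The functions $F_iV$ and $[F_i,F_j]V$, $i,j\ge1$, are continuous. In particular, $V$ is $C^1$ on any open set on which $\D_2=\R^d$.
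\end{theorem}

The idea is to add a loop to the Brownian path. This hardly changes the value at the end point, but it would increase that value by an arbitrarily large multiple of the elapsed time if $V$ had a corner along a bracket.

\begin{proof}
All the assertions follow from the properties of $\partial V$ once we know that any two elements of $\partial V(x)$ differ by a vector orthogonal to $\D_2(x)$. We may suppose that $x=0$ and that case (b) of Lemma \ref{dich} occurs. Take $p\in\partial V(0)$ and set
\[
\eta=p-p_0,\qquad u_t(y)=V_{T-t}(y)-V(0)-p_0\cdot y.
\]
Applying \eqref{sub} to both $p$ and $p_0$, we obtain
\begin{equation}\label{low}
u_t(y)\ge(\eta\cdot y)^+-C|y|^2-Ct.
\end{equation}
The supermartingale property and $|\E X_t|\le Ct$ give $\E u_t(X_t)\le Ct$ for small $t$. Since $\E|X_t|^2\le Ct$, it follows that
\begin{equation}\label{L1}
\E|u_t(X_t)|\le Ct,\qquad\E(\eta\cdot X_t)^+\le Ct.
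\end{equation}
As $X_t/\sqrt t$ converges in law to the centred Gaussian vector $\mathsf FB_1$, the second bound shows that $\eta\perp\D_1(0)$.

Suppose that $\eta\cdot[F_i,F_j](0)\ne0$ for some $1\le i<j$. Regard $X_t$ and $Z_t$ as functionals of the rescaled path $W=(t^{-1/2}B_{tu})_{u\le1}$, and evaluate them, for every $t$, on one fixed Brownian motion $W$. By \eqref{taylor},
\[
X_t(W)=\sqrt t\,\mathsf FW_1+t\,\Xi(W)+o_\P(t),
\]
where $\Xi(W)$ is the sum of the three second order terms of \eqref{taylor} at time one. Let $k:[0,1]\to\R^m$ be a smooth loop in the $(i,j)$-plane, with $k_0=k_1=0$, whose signed area is $1/(\eta\cdot[F_i,F_j](0))$. Fix $\lambda>0$ and put $\tilde W=W+\lambda k$. Then $\tilde W_1=W_1$ and
\[
\eta\cdot\Xi(\tilde W)=\lambda^2+\lambda\zeta+\eta\cdot\Xi(W),
\]
where $\zeta$ is a centred Gaussian variable that does not depend on $\lambda$.

By the Cameron--Martin theorem, $W$ and $\tilde W$ have equivalent laws. The expansion of $X_t$ and Lemma \ref{dich}(b) therefore also hold for $\tilde X_t=X_t(\tilde W)$ and $\tilde Z_t=Z_t(\tilde W)$. In particular $X_t-\tilde X_t=O_\P(t)$. With probability tending to one,
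\[
u_t(X_t)\ge u_t(\tilde X_t)+(\tilde Z_t-p_0)\cdot(X_t-\tilde X_t)-C|X_t-\tilde X_t|^2=u_t(\tilde X_t)+o_\P(t).
\]
Using \eqref{low} at $\tilde X_t$, and $\eta\perp\D_1(0)$, we find that
\[
t^{-1}u_t(X_t)\ge\lambda^2+\lambda\zeta+\eta\cdot\Xi(W)-C(1+|W_1|^2)+o_\P(1).
\]
Now \eqref{L1} and Fatou's lemma give $\lambda^2\le C$, with $C$ independent of $\lambda$. This is false for large $\lambda$.
\end{proof}

We turn to the construction of corners.

\begin{theorem}\label{kink}
Let $T=\infty$, and suppose that some ball is avoided at $x$. For all sufficiently large $q$ there are $g\in C_b^\infty$ and a positive multiple $p$ of the outer normal of the ball at $x$ such that
\[
V(x)=g(x),\qquad (V-g)(x+y)\ge(p\cdot y)^+\quad\text{for }|y|\le1.
\]
In particular, smooth fit fails at $x$. If $X^x$ a.s.\ never returns to $x$, every $q\ge q_0$ will do.
\end{theorem}

\begin{proof}
Take $x=0$ and let $U$ be the closed unit ball. Fix $\chi\in C_c^\infty$ with $\chi=1$ on $U$, and $\Theta\in C_b^\infty$ with $\Theta(y)=|y|^2$ on $U$ and $\Theta\ge1$ off $U$. For $\theta=(a,b)\in\R\times\R^d$ consider the payoff
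\[
g^\theta(y)=\chi(y)(a+b\cdot y)-\Theta(y),
\]
with associated functions $v_\tau^\theta$ and $V^\theta$. Choose $\epsilon>0$ so that $g^\theta<0$ off $U$ whenever $|\theta|\le\epsilon$. Since $V^\theta\ge0$, the stopping set then lies in $U$.

Let $p$ be a positive multiple of the outer normal, so small that $|p|\le\epsilon/2$ and that
\[
\B=\{y:4p\cdot y+|y|^2<0\}
\]
is contained in the given ball. Then $\delta=\E[e^{-qT_\B}]^{1/2}$ tends to zero as $q\to\infty$. If $X^0$ never returns to $0$, then $T_\B\uparrow\infty$ as $p\to0$, so $\delta$ can also be made small with $q$ fixed.

Each stopping time $\tau\ge T_\B$ defines an affine map $\theta\mapsto v_\tau^\theta|_U$ with values in $C^1(U)$. Let $\mathcal K$ be the closed convex hull of these maps. It is compact, by \eqref{small} and the Arzel\`a--Ascoli theorem. For $k\in\mathcal K$ and $|\theta|\le\epsilon$ we have, on $U$,
\begin{equation}\label{K}
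k^\theta\le V^\theta,\qquad|k^\theta|+|\nabla k^\theta|+\operatorname{Lip}(\nabla k^\theta)\le C\delta.
\end{equation}
Define
\[
\Gamma(\theta)=\big\{\big(k^\theta(0),\nabla k^\theta(0)-p\big):k\text{ maximises }k^\theta(0)\text{ over }\mathcal K\big\}.
\]
This correspondence has non-empty convex values and closed graph. For small $\delta$ it maps $\{|\theta|\le\epsilon\}$ into itself. By Kakutani's theorem there are $\theta=(a,b)$ and a maximiser $k$ with $k^\theta(0)=a$ and $\nabla k^\theta(0)=b+p$.

Put $g=g^\theta$. For small $\delta$, \eqref{K} gives
\[
(V-g)(y)\ge(k^\theta-g)(y)\ge p\cdot y+\tfrac12|y|^2,\qquad y\in U.
\]
The right hand side is positive outside $\B\cup\{0\}$, so the stopping set lies in $\B\cup\{0\}$. If it did not contain $0$, the optimal time $\tau_*$ would satisfy $\tau_*\ge T_\B$. We would then have $V(0)=v^\theta_{\tau_*}(0)\le k^\theta(0)=g(0)$, a contradiction. Hence $V(0)=g(0)$, and the last display together with $V\ge g$ completes the proof.
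\end{proof}

\begin{lemma}\label{balls}
Let $p\ne0$ be orthogonal to $\D_2(x)$. Suppose that either $p\cdot F_0(x)>0$, or $p\cdot F_0(x)=0$ and the rank at $x$ is at least three. Then some ball with outer normal in the direction $p$ is avoided at $x$.
\end{lemma}
See the appendix for the proof.

\begin{corollary}\label{three}
If $F_0(x)\notin\D_2(x)$, smooth fit fails at $x$. If the rank at $x$ is at least three and $T=\infty$, then $\partial_eV(x)$ exists for all $q\ge q_0$ and $g\in C_b^\infty$ if and only if $e\in\D_2(x)$. At such a point, smooth fit holds if and only if $\D_2(x)=\R^d$.
\end{corollary}

\begin{proof}
In the first case there is $p\perp\D_2(x)$ with $p\cdot F_0(x)>0$. In the second, given $e\notin\D_2(x)$, take $p\perp\D_2(x)$ with $p\cdot e\neq0$, and choose its sign so that $p\cdot F_0(x)\ge0$. Now apply Lemma \ref{balls} and Theorem \ref{kink}. The positive assertions are contained in Theorem \ref{brackets}.
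\end{proof}

\subsection{Hypoelliptic setting}
We keep the notation of Section \ref{prelimhypo} and take $T=\infty$.

\begin{theorem}\label{hypo}
Suppose Assumption \ref{horm} holds at $x$. The following are equivalent:
\begin{itemize}
\item[(i)] smooth fit holds at $x$;
\item[(ii)] no ball is avoided at $x$;
\item[(iii)] $\nu(x)\le2$.
\end{itemize}
\end{theorem}

To see where $\nu$ comes from, consider the ball $\{y_d<-|y|^2\}$. Inside $\Omega_r$ it confines each coordinate to an interval of length of order $r^{s/2}$. This is a real restriction exactly for the coordinates in $I$, so the ball looks like a thin tube of homogeneous codimension $\nu$. The next two lemmas, proved in the appendix, say that the critical codimension is two.

\begin{lemma}\label{thin}
If $\nu(x)\ge3$, some ball is avoided at $x$.
\end{lemma}

\begin{lemma}\label{thick}
Suppose $\nu(x)\le2$. Let $\phi$ be smooth near $0$, with $\sup_{\Omega_r}\phi\asymp r^\gamma$ as $r\downarrow0$ for some $0<\gamma\le s$. There is $c>0$ such that, for all small $r$, the first entry time $\zeta$ of $X$ into $\{\phi\ge cr^\gamma\}$ satisfies
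\[
\E_0\big[e^{-q\zeta};\,\zeta<\sigma(2r)\big]\ge\frac{c}{\log(1/r)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{hypo}]
Theorem \ref{kink} shows that (i) implies (ii), and Lemma \ref{thin} shows that (ii) implies (iii). Assume (iii), and let $V(0)=g(0)$. By Lemma \ref{dich}(a) we may suppose that $\bar\tau>0$ a.s.\ under $\P_0$. We shall find a smooth function $H$ with $V-H=o(\|y\|^s)$. This suffices, because $\|y\|^s\le|y|$ near $0$.

Fix a small $r_0\le1$, and write $r_n=r_0\vartheta^n$, $\Omega^n=\Omega_{r_n}$ and $\sigma_n=\sigma(r_n)$. By \emph{harmonic} we mean a solution of $(\cL-q)h=0$. Define
\[
a_n=\E_0[A_{\sigma_n}-A_{\sigma_{n+1}}],\qquad\kappa_n=\P_0(A_{\sigma_n}>A_{\sigma_{n+1}}),\qquad\cW(\gamma)=\sum_na_nr_n^{-\gamma}.
\]

\medskip\noindent\emph{Step 1: $\sum_n\kappa_n<\infty$.}
Let $E_n=\{A_{\sigma_n}>A_{\sigma_{n+1}}\}\in\cF_{\sigma_n}$. Since $A$ is a discounted additive functional, $y\mapsto\P_y(E_n)$ solves $\cL h=0$ in $\Omega^{n+1}$. By (H3) and the strong Markov property, $\P_0(E_n\mid\cF_{\sigma_{n+2}})\ge c\kappa_n$. Conditioning successively, we obtain
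\[
\P_0(A_{\sigma_n}=0)\le\prod_{i\ge0}(1-c\kappa_{n+2i}).
\]
The left hand side is positive for all large $n$, because $\bar\tau>0$ and $\sigma_n\downarrow0$. Using one even and one odd value of $n$ proves the claim.

\medskip\noindent\emph{Step 2: harmonic approximation.}
The function $h_n(y)=\E_y[e^{-q\sigma_n}V(X_{\sigma_n})]$ is harmonic in $\Omega^n$, and
\[
(V-h_n)(y)=\E_y[A_{\sigma_n}]\ge0.
\]
Let $N_n=\sup_{\Omega^n}(V-h_n)$. Apply the strong Markov property at the first point of increase of $A$ after $\sigma_{n+1}$, and separately at $\tau_*$, where $V=g$. This gives
\begin{equation}\label{aN}
a_n\le\kappa_nN_n,\qquad N_n\le\sup_{\Omega^n}(g-h_n)^+.
\end{equation}
The difference $d_k=h_{k+1}-h_k$ is non-negative and harmonic in $\Omega^{k+1}$, and $d_k(0)=a_k$. By (H3) and (H2),
\[
|\partial^\alpha d_k|\le C_\alpha a_kr_k^{-|\alpha|_w}\quad\text{on }\Omega^{k+3}.
\]
For an integer $j\ge0$, let $\mathsf T_j$ denote the part of the Taylor series at $0$ with $|\alpha|_w\le j$. Rescaling and Taylor's theorem yield
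\begin{equation}\label{dk}
\begin{aligned}
|d_k-\mathsf T_jd_k|(y)&\le Ca_k(\|y\|/r_k)^{j+1}&&\text{for }y\in\Omega^{k+3},\\
|\mathsf T_jd_k|(y)&\le Ca_k(1\vee\|y\|/r_k)^{j}&&\text{for all }y.
\end{aligned}
\end{equation}

Suppose that $\cW(j)<\infty$. Then $\mathsf T_jh_n=\mathsf T_jh_0+\sum_{k<n}\mathsf T_jd_k$ converges as $n\to\infty$. The polynomials $\mathsf T_jh$, with $h$ harmonic in some neighbourhood of $0$, form a finite-dimensional vector space. So the limit is $\mathsf T_jH_j$ for some $H_j$ which is harmonic near $0$, and
\[
h_n-H_j=(1-\mathsf T_j)(h_0-H_j)+\sum_{k<n}(1-\mathsf T_j)d_k-\sum_{k\ge n}\mathsf T_jd_k.
\]
Hence, for large $n$, \eqref{dk} gives
\begin{equation}\label{hH}
\sup_{\Omega^{n+2}}|h_n-H_j|\le CR_n,
\end{equation}
where
\[
R_n=r_n^{j+1}+\sum_{k<n}a_k\Big(\frac{r_n}{r_k}\Big)^{j+1}+\sum_{k\ge n}a_k\Big(\frac{r_n}{r_k}\Big)^{j}.
\]
Put $\omega_j(r)=\sup_{\Omega_r}(g-H_j)^+$. Since $h_n\ge h_{n-2}$ on $\Omega^n$ and $R_{n-2}\le CR_n$, we deduce from \eqref{aN} and \eqref{hH} that $N_n\le\omega_j(r_n)+CR_n$. Therefore
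\begin{equation}\label{key}
a_n\le C\kappa_n\big(\omega_j(r_n)+R_n\big),\qquad\sup_{\Omega^{n+2}}|V-H_j|\le\omega_j(r_n)+CR_n.
\end{equation}
We also note that
\begin{equation}\label{Ro}
R_n=o(r_n^\gamma)\quad\text{if }j\le\gamma<j+1\text{ and }\cW(\gamma)<\infty.
\end{equation}
Indeed, write $a_k=\epsilon_kr_k^\gamma$. After division by $r_n^\gamma$, the two sums in $R_n$ are at most $\sum_{k<n}\epsilon_k\vartheta^{(n-k)(j+1-\gamma)}$ and $\sum_{k\ge n}\epsilon_k$, and both tend to zero.

\medskip\noindent\emph{Step 3: if $\cW(j)<\infty$ and $\omega_j(r)=O(r^\gamma)$, where $j\le\gamma\le j+1$, then $\cW(\gamma)<\infty$.}
For an integer $L$, set $\pi_k=r_k^{-j}(r_k\vee r_L)^{j-\gamma}$ and $S=\sum_ka_k\pi_k$. The sum is finite because $\cW(j)$ is. We have $\pi_k\le r_k^{-\gamma}$, the sequence $\pi_kr_k^j$ is non-decreasing, and the sequence $\pi_kr_k^{j+1}$ is non-increasing. Hence $\pi_nR_n\le1+S$. For large $n$, \eqref{key} now gives
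\[
a_n\pi_n\le C\kappa_n(1+S),
\]
with $C$ independent of $L$. By Step 1 we can fix a large $n_1$ with $C\sum_{n\ge n_1}\kappa_n\le\frac12$. Then
\[
S\le\sum_{n<n_1}a_nr_n^{-\gamma}+\tfrac12(1+S).
\]
This bounds $S$ independently of $L$, and we let $L\to\infty$.

\medskip\noindent\emph{Step 4: if $\cW(j)<\infty$, it is impossible that $\omega_j(r)\asymp r^\gamma$ with $j\le\gamma<j+1$ and $0<\gamma\le s$.}
Otherwise $\cW(\gamma)<\infty$ by Step 3. By \eqref{hH} and \eqref{Ro},
\[
V-h_n\ge g-H_j-o(r_n^\gamma)\quad\text{on }\Omega^{n+2}.
\]
Up to time $\sigma_n$, the process $e^{-qt}(V-h_n)(X_t)$ is a non-negative supermartingale. Apply Lemma \ref{thick} with $\phi=g-H_j$ and $2r=r_{n+2}$. Optional sampling gives, for large $n$,
\[
\sum_{k\ge n}a_k=(V-h_n)(0)\ge c\,\frac{r_n^\gamma}{n}.
\]
But $\sum_nr_n^{-\gamma}\sum_{k\ge n}a_k\le C\,\cW(\gamma)<\infty$, since $\gamma>0$. This contradicts the divergence of the harmonic series.

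\medskip\noindent\emph{Step 5: induction on $j$.}
Whenever $H_j$ is defined, $\omega_j(r)$ differs by $O(r^{j+1})$ from $\sup_{\Omega_r}(\mathsf T_j(g-H_j))^+$. The latter is a semialgebraic function of $r$. Near $0$ it therefore either vanishes or is asymptotic to a positive multiple of a power of $r$ (see \cite{DM}). Consequently,
\begin{equation}\label{alt}
\text{either}\quad\omega_j(r)=O(r^{j+1}),\quad\text{or}\quad\omega_j(r)\asymp r^\gamma\ \text{ for some }\gamma<j+1.
\end{equation}

Clearly $\cW(0)<\infty$. Also $H_0(0)=\lim_nh_n(0)=V(0)=g(0)$, so $\omega_0(r)=O(r)$. Suppose that, for some $j<s$, we have $\cW(j)<\infty$ and $\omega_j(r)=O(r^{j+1})$. Step 3 gives $\cW(j+1)<\infty$. As $\mathsf T_jH_{j+1}=\mathsf T_jH_j$, we also have $\omega_{j+1}(r)=O(r^{j+1})$. If $j+1<s$, then \eqref{alt} and Step 4 improve this to $\omega_{j+1}(r)=O(r^{j+2})$, and the induction continues. If $j+1=s$, they give $\omega_s(r)=o(r^s)$.

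We thus reach $\cW(s)<\infty$ and $\omega_s(r)=o(r^s)$. By \eqref{key} and \eqref{Ro}, $V-H_s=o(\|y\|^s)$, as required.
\end{proof}

\section{Applications: global regularity, examples}\label{app}
Throughout this section $T=\infty$.

\subsection{Global regularity}
\begin{theorem}\label{global}
Let $U\subset\R^d$ be a non-empty open set on which $\dim\D_k$ is constant for every $k$. Then $V\in C^1(U)$ for all $q\ge q_0$ and $g\in C_b^\infty$ if and only if $F_0\in\D_2$ throughout $U$ and one of the following holds on $U$:
\begin{itemize}
\item[(a)] $\D_2=\R^d$;
\item[(b)] $\dim\D_1=2$ and $\D_4=\R^d$.
\end{itemize}
\end{theorem}

\begin{proof}
The condition on $F_0$ is necessary by Corollary \ref{three}, so assume it. Since the ranks are constant, $F_0$ is locally a smooth combination of the $F_i$ and $[F_i,F_j]$.

Suppose first that $\bigcup_k\D_k\ne\R^d$. By the Frobenius theorem, near any $x\in U$ there is a smooth function $f$ with $f(x)=0$, $\nabla f(x)\ne0$ and $F_if=0$ for $0\le i\le m$. Then $f(X^x_t)=0$ for small $t$, so a small ball in $\{f<0\}$ is avoided at $x$. Smooth fit fails by Theorem \ref{kink}.

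Otherwise Assumption \ref{horm} holds throughout $U$. As the ranks are constant, each of $1,\dots,s$ occurs as a weight, and $\dim\D_1\ge2$ if $s\ge2$. Hence $\nu=0$ for $s\le2$, $\nu=\dim\D_1$ for $s\in\{3,4\}$, and $\nu\ge4$ for $s\ge5$. So $\nu\le2$ exactly in cases (a) and (b), and Theorem \ref{hypo} decides differentiability on the stopping set. On $U\cap\{V>g\}$ the function $V$ is smooth by (H2). Finally, a semiconvex function which is differentiable on $U$ is $C^1$ there.
\end{proof}

In particular, if the noise has constant rank $n$, then global smooth fit forces $d\le n(n+1)/2$, except that $d\le8$ is allowed when $n=2$. This follows by counting brackets on an open set where all the ranks are constant.

\subsection{Some examples}
\begin{example}
Let $k\ge1$, and let $\varphi\in C_b^\infty(\R^n)$ equal $|z|^{2k}$ near $0$ and be positive elsewhere. Consider the diffusion in $\R^{n+1}$ with generator
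\[
\tfrac12\Delta_z+\tfrac12\varphi(z)^2\partial_{n+1}^2.
\]
It is symmetric and hypoelliptic, and it is elliptic off the axis $\{z=0\}$. On the axis the weights are $(1,\dots,1,2k+1)$, so $\nu=n$. For $n\le2$ we have $V\in C^1$ for every smooth payoff and every $q\ge q_0$, however large $k$ is. For $n\ge3$ the process never returns to the axis. Hence, for every $q\ge q_0$, there is a smooth payoff for which $V$ has a corner, even when $k=1$.
\end{example}

\begin{example}
Let $X$ be the signature of an $m$-dimensional Brownian motion, $m\ge2$, truncated at level $N$ and written in exponential coordinates. Cut off the coefficients outside a neighbourhood of the closure of a bounded open set $U$. On $U$ the drift vanishes, the rank is $m$ and the step is $N$. So $V\in C^1(U)$ for all smooth payoffs and $q\ge q_0$ if and only if $N\le2$, or $m=2$ and $N\le4$. More generally, Theorem \ref{global} decides the question for the sub-Laplacian of every Carnot group.
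\end{example}

\begin{example}
For Brownian motion together with its time integral (again with a cut-off), $F_0\notin\D_2$ wherever the first coordinate is non-zero. By Corollary \ref{three}, any proof of smooth fit at such a point must use some property of the payoff beyond smoothness.
\end{example}

\begin{remark}
For any smooth diffusion, the points near which all the $\dim\D_k$ are constant form a dense open set. The results above therefore decide smooth fit on a dense open set, as well as at every point of rank at least three and every point satisfying Assumption \ref{horm}. The points left undecided have rank at most two and $F_0(x)\in\D_2(x)$, and we do not know whether conditions (i) and (ii) of Theorem \ref{hypo} remain equivalent there. Nor have we treated $T=\infty$ with $q<q_0$, where the semiconvexity of $V$ is not automatic.
\end{remark}

\appendix
\section{Appendix}
\subsection{Proofs of results in Section \ref{prelim}}
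\begin{proof}[Proof of Lemma \ref{dich}]
(a) Since $\bar\tau=0$ is optimal, $V(x)=g(x)$. Let $x_n\to x$, and let $\tau_n$ be optimal at $x_n$. With $A$ the compensator for the starting point $x$,
\[
V(x_n)-C|x_n-x|\le v_{\tau_n}(x)\le V(x)-\E A_{\tau_n}.
\]
Hence $\E A_{\tau_n}\to0$. As $A_t>0$ for all $t>0$, it follows that $\tau_n\to0$ in probability. By \eqref{grad} and dominated convergence, $\nabla v_{\tau_n}(x)\to\nabla g(x)$. Moreover $v_{\tau_n}(x)\le g(x)$, and the Hessians of $v_{\tau_n}-g$ are uniformly bounded. Therefore
\[
0\le(V-g)(x_n)=(v_{\tau_n}-g)(x_n)\le o(|x_n-x|).
\]

(b) Write $J_t=\nabla X_t^x$, and set
\[
\xi=e^{-q\bar\tau}J_{\bar\tau}^\top\nabla g(X_{\bar\tau}),\qquad p_0=\E\xi,\qquad Z_t=e^{qt}(J_t^\top)^{-1}\E[\xi\mid\cF_t].
\]
Then $p_0=\nabla v_{\bar\tau}(x)\in\partial V(x)$. Since $\cF_0$ is trivial and the filtration is right-continuous, $Z_t\to p_0$ in probability.

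Fix the Brownian path up to time $t$, on the event $\{\bar\tau>t\}$. For almost every such path, $\tau'=\bar\tau-t$ is a stopping time of the shifted Brownian motion. It is optimal at $X_t$ for the horizon $T-t$, because the Snell envelope is a martingale up to $\bar\tau$. The flow property and \eqref{grad} give $Z_t=\nabla v_{\tau'}(X_t)$, so $Z_t\in\partial V_{T-t}(X_t)$. Finally, $\P(\bar\tau>t)\to1$.
\end{proof}

\subsection{Proofs of results in Section \ref{main}}
\begin{proof}[Proof of Lemma \ref{balls}]
Take $x=0$. The matrix $S_{ij}=p\cdot F_iF_j(0)$, $i,j\ge1$, is symmetric because $p$ is orthogonal to the brackets. If $\mathsf Fb=0$, then $\sum_ib^iS_{ij}=0$ for every $j$. Hence $|b^\top Sb|\le C|\mathsf Fb|^2$ for all $b$.

By \eqref{taylor} and the Borel--Cantelli lemma along dyadic times, a.s.\ as $t\downarrow0$,
\[
X_t=\mathsf FB_t+O(t^{9/10}),\qquad p\cdot X_t=t\,p\cdot F_0(0)+\tfrac12B_t^\top SB_t+O(t^{7/5}).
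\]
Thus, for a deterministic $C$,
\[
p\cdot X_t\ge t\,p\cdot F_0(0)-C|X_t|^2-O(t^{7/5}).
\]
If $p\cdot F_0(0)>0$, the first term absorbs the error. If the rank is at least three, the Dvoretzky--Erd\H{o}s test \cite{DE} gives $|\mathsf FB_t|\ge2t^{3/5}$ for small $t$. Then $|X_t|^2\ge t^{6/5}$, which again absorbs the error. In either case the ball $\{y:p\cdot y<-(C+1)|y|^2\}$ is avoided.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
In privileged coordinates let $G=\{y_d<-|y|^2\}$. This is a smooth domain with $0$ on its boundary, so it contains a Euclidean ball of the original coordinates with $x$ on its boundary. It is enough to show that $X$ stays out of $G$ for a positive time.

Let $k=\max_{j\in I}w_j$ and $\rho=r^{1/(2k)}$, and put
\[
\Gamma=\{y\in\Omega_1:|y_j|\le\rho^{w_j},\ j\in I\},\qquad\Gamma'=\{y\in\Omega_2:|y_j|\le2\rho^{w_j},\ j\in I\}.
\]
On $G\cap\Omega_r$ we have $|y_j|\le r^{s/2}$. For $j\in I$ we have $r^{s/2-w_j}\le r^{1/2}\le\rho^{w_j}$. Hence $\delta_r^{-1}(G\cap\Omega_r)\subset\Gamma$. Also $|\Gamma'|\le C\rho^\nu$.

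For $j\in I$, a homogeneous polynomial of degree less than $w_j$ involves only coordinates in $I$. By (H1), the $j$th coordinate of $X^{(r)}$ therefore has diffusion coefficients $O(\rho^{w_j-1})$ and It\^o drift $O(\rho^{w_j-2})$ on $\Gamma'$. The remaining coefficients are bounded. By Doob's inequality, $X^{(r)}$ started in $\Gamma$ stays in $\Gamma'$ for a time $c\rho^2$ with probability at least $\frac12$.

Let $\pi(y)$ be the probability that $X^{(r)}$, started at $y$, enters $\Gamma$ before leaving $\Omega_1$. Let $\sigma'$ be its exit time from $\Omega_2$. The preceding paragraph and the exponential tail in (H1) give, for any $t_0\ge1$,
\[
\pi(y)\le Ce^{-ct_0}+C\rho^{-2}\int_0^{t_0+1}\P_y\big(X^{(r)}_t\in\Gamma',\ t<\sigma'\big)\,dt.
\]
The formal adjoint of the generator of $X^{(r)}$ is a diffusion operator plus a uniformly bounded potential. So the integral over $y$ of the last probability is at most $e^{Ct}|\Gamma'|$. Take $t_0$ to be a small multiple of $\log(1/\rho)$. Since $\nu\ge3$, we obtain, for some $\epsilon>0$,
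\[
\int_{\Omega_1}\pi(y)\,dy\le Ce^{-ct_0}+Ce^{Ct_0}\rho^{\nu-2}\le Cr^{\epsilon}.
\]

Let $h(y)$ be the expectation of $\pi$ at the exit point of $X^{(r)}$ from $\Omega_\vartheta$. Then $0\le h\le\pi$, and (H3) with $\beta=0$ gives $h(0)\le C\int_{\Omega_1}\pi\le Cr^\epsilon$. But $h(0)$ bounds the probability that $X$, started at $0$, visits $G$ during $[\sigma(\vartheta r),\sigma(r))$. Now apply the Borel--Cantelli lemma along $r=\vartheta^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thick}]
Since $\nu\le2$ and $w_1=1$, the set $I$ consists of at most two indices, all of weight one. Write $y=(y_I,z)$, so that every $z$-coordinate has weight at least $s/2$.

Put $\phi_r(y)=r^{-\gamma}\phi(\delta_ry)$. Because $\phi$ is smooth and $\gamma\le s$, on $\Omega_2$ we have
\[
\phi_r\le C,\qquad|\nabla_z^2\phi_r|\le Cr^{s-\gamma}\le C,\qquad|\nabla\phi_r|\le Cr^{-s}.
\]
There is $y^*=(y^*_I,z^*)\in\bar\Omega_1$ with $\phi_r(y^*)\ge c_1>0$. The first two bounds and Taylor's theorem then imply $|\nabla_z\phi_r(y^*)|\le C$. Hence, for a small $c_2>0$, we have $\phi_r\ge c_1/2$ on the tube
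\[
\{|z-z^*|\le c_2,\ |y_I-y^*_I|\le c_2r^s\}.
\]
We estimate from below the discounted probability that $X^{(r)}$ enters this tube before leaving $\Omega_2$.

If $|I|<2$, adjoin independent Brownian coordinates to $y_I$, with the corresponding entries of $y^*_I$ equal to zero. This can only make the tube harder to hit, so we may suppose $|I|=2$. By (H1), a fixed linear transformation of $y_I-y^*_I$ gives coordinates $\xi\in\R^2$ with diffusion matrix $\mathrm{Id}+O(r)$ and drift $O(r)$. The tube contains $\{|z-z^*|\le c_2,\ |\xi|\le\rho\}$, where $\rho=cr^s$.

Let $\cL^r$ be the generator of $X^{(r)}$. Choose a smooth function $\chi(z)$ with values in $[0,1]$, equal to $1$ for $|z-z^*|\le c_2/2$ and to $0$ for $|z-z^*|\ge c_2$. With $\eta=1/\log(1/r)$, and constants $K$ and $\epsilon\le1$ to be chosen, set
\[
\ell(\xi)=\int_{|\xi|}^\epsilon t^{-1-\eta}\,dt,\qquad\Psi=\chi(z)\ell(\xi)+K(|\xi|-\epsilon)
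\]
on the region $\{\rho<|\xi|<\epsilon,\ |z-z^*|<c_2\}$. There $1\le|\xi|^{-\eta}\le C$. So, for small $r$,
\begin{gather*}
\log(\epsilon/|\xi|)\le\ell\le C\log(1/|\xi|),\qquad|\nabla\ell|\le C/|\xi|,\\
\cL^r\ell=|\xi|^{-2-\eta}\big(\tfrac\eta2+O(r)\big)\ge0,\qquad\cL^r|\xi|\ge\frac1{4|\xi|}.
\end{gather*}
It follows that $(\cL^r-r^2q)\Psi\ge(K/4-C)/|\xi|$, with $C$ independent of $K$ and $\epsilon$. Take $K=4C$. Then take $\epsilon$ so small that $K\epsilon\le\frac12\log2$ and that the closure of the region lies in $\Omega_2$.

We have $\Psi\le C\log(1/r)$ on $\{|\xi|=\rho\}$, and $\Psi\le0$ on the rest of the boundary. At points of the region which lie in
\[
O=\{|\xi|<\epsilon/2,\ |z-z^*|<c_2/2\}
\]
we have $\Psi\ge\frac12\log2$. By optional sampling, the discounted probability of entering the tube before leaving $\Omega_2$ is at least $c/\log(1/r)$ from every point of $O$.

It remains to reach $O$, which contains a ball of fixed radius about $y^*$. The fields $\hat F_1,\dots,\hat F_m$ are bracket generating. By the Chow--Rashevskii theorem and the support theorem \cite{SV}, the limiting diffusion started at $0$ enters any given open ball centred in $\bar\Omega_1$, before time one and before leaving $\Omega_2$, with positive probability. This event is open in path space. By (H1) and the compactness of $\bar\Omega_1$, the process $X^{(r)}$ reaches $O$ in the same way with a probability bounded below, uniformly in $y^*$ and in small $r$. The strong Markov property completes the proof.
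\end{proof}

\end{document}
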